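\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mrI}{\mathrm{I}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\eps}{\epsilon}
\newcommand{\Proof}{\noindent\textbf{Proof}: }
\newcommand{\qed}{\mbox{ }\hfill\rule{6pt}{6pt}\medskip}

\title{Sharp regularity and singular structure of the solution to fractional diffusion, advection, reaction equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-sided fractional diffusion, advection, reaction equation of order $\alpha\in(1,2)$ on an interval, with right hand side in a Jacobi-weighted Sobolev space of order $s$. Ervin showed that the solution, divided by an explicit weight, gains $\alpha$ orders of regularity as long as $s$ lies below a certain bound. We remove the bound. For every $s\ge 0$ and sufficiently regular coefficients, the full gain holds after finitely many explicit power-logarithmic functions are subtracted, and we give a formula for the exact number of independent singular parts. No sign condition is imposed on the coefficients. For smooth coefficients we determine the exact interval of real $s$ on which the a priori estimate holds. For bounded measurable coefficients we give necessary and sufficient conditions for the full gain. As an application we obtain the exact convergence rate of the Petrov-Galerkin spectral approximation.
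\end{abstract}

\section{Introduction}
This article concerns the regularity of the solution of
\begin{align}
\mcL_r^\alpha u(x)+b(x)Du(x)+c(x)u(x)&=f(x),\quad x\in\mrI:=(0,1),\label{prob}\\
u(0)=u(1)&=0,\label{bc}
\end{align}
where $1<\alpha<2$, $0\le r\le1$, $D=d/dx$, and
\[
\mcL_r^\alpha u(x):=\frac{-1}{\Gamma(2-\alpha)}\,D\left(r\int_0^x\frac{Du(y)}{(x-y)^{\alpha-1}}\,dy+(1-r)\int_x^1\frac{Du(y)}{(y-x)^{\alpha-1}}\,dy\right).
\]
The solution has the form $u=(1-x)^{\alpha-\beta}x^\beta\phi$, with $\beta$ determined by $\alpha$ and $r$. The accuracy of a spectral approximation depends on the values of $s$ for which the \emph{shift property}
\begin{equation}\label{shift}
f\in H^s_{(\beta,\alpha-\beta)}(\mrI)\quad\Longrightarrow\quad\phi\in H^{s+\alpha}_{(\alpha-\beta,\beta)}(\mrI)
\end{equation}
holds. These weighted Sobolev spaces are defined in Section \ref{secnot}. Let $\bmin:=\min\{\beta,\alpha-\beta\}$.

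Ervin and Roop \cite{ER} proved well-posedness in $H_0^{\alpha/2}(\mrI)$ when $c-\frac12Db\ge0$. For $b=c=0$, \eqref{shift} holds for all $s$; see \cite{ABBM} for $r=1/2$ and \cite{EHR,Erv} for general $r$. A constant reaction term was considered by Hao, Lin and Zhang \cite{HLZ}, and constant advection and reaction terms with $r=1/2$ by Hao and Zhang \cite{HZ}. The general result is due to Ervin \cite[Theorems 7.1 and 7.2]{Erv}. For sufficiently regular coefficients with $c-\frac12Db\ge0$, and for $f$ also in $H^{-\alpha/2}(\mrI)$, it gives \eqref{shift} when
\begin{equation}\label{ervrange}
-1<s<\alpha+\bmin-1,\qquad\mbox{or}\qquad b=0\ \mbox{ and }\ -1<s<\alpha+\bmin+1 .
\end{equation}
These upper bounds underlie the subsequent error analysis in \cite{ZEW,ZEW2}, and to our knowledge they have not been improved.

Related results are known in H\"older spaces for operators with even symbol, which corresponds to $r=1/2$. Grubb \cite{Gru} proved that a smooth potential which does not vanish at the boundary limits the regularity of the solution. Kukuljan \cite{Kuk} obtained boundary expansions in the powers $\alpha/2+j(\alpha-1)+l$ of the distance function, for a constant drift and irrational $\alpha$.

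We obtain the following results, for all $1<\alpha<2$ and $0\le r\le1$.
\begin{enumerate}
\item For every $s\ge0$, \eqref{shift} holds after subtracting from $\phi$ a finite sum of explicit power-logarithmic functions. The singular parts which actually occur form a space whose dimension $\mcN(s)$ is computed from the first nonzero Taylor coefficients of $b$ and $c$ at the endpoints (Theorem \ref{thmmain}). There are no exceptional values of $s$ or $\alpha$, and no sign condition. In the interior of $\mrI$ the coefficients need only be as regular as $f$, provided $s>1-\bmin$.
\item Consequently \eqref{shift} holds if and only if $s<s_+$, for an explicit $s_+$. The upper bounds in \eqref{ervrange} are sharp when $b$, respectively $c$, does not vanish at the endpoints, and \eqref{shift} fails at the bound itself. If the coefficients vanish there, $s_+$ can be arbitrarily large. For smooth coefficients we also find the exact lower bound for $s$ (Theorem \ref{thmrange}). For example, if $b(0)b(1)\ne0$ and the solution is unique, the a priori estimate corresponding to \eqref{shift} holds if and only if
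\[
1-2\alpha-\bmin<s<\alpha+\bmin-1 .
\]
\item For bounded measurable coefficients, the supremum of the $s$ for which \eqref{shift} holds is determined by a mapping property of $bD+c$ alone. For $s>3-\bmin$, \eqref{shift} holds if and only if two explicit functions belong to $H^s_{(\beta,\alpha-\beta)}(\mrI)$ (Theorem \ref{thmrough}).
\end{enumerate}
The splitting into a regular and a singular part follows Kondrat'ev's approach to corner singularities \cite{Kon}, and singular terms are generated one from another as in \cite{Kuk}. Here the nonlocal operator is inverted on the singular terms by means of their Jacobi coefficients, and the singular parts are counted by a Fredholm index.

The article is arranged as follows. Section \ref{secnot} collects notation and known results. Section \ref{secK} describes the weighted spaces near the endpoints. Section \ref{secsing} treats the fractional diffusion equation with a singular right hand side, and Section \ref{secsolv} the solvability of \eqref{prob},\eqref{bc}. The regularity theorems are proved in Sections \ref{secreg} and \ref{secrough}. The last section applies them to the Petrov-Galerkin approximation.

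\section{Notation and Properties}\label{secnot}
The endpoints of $\mrI$ are indexed by $i\in\{0,1\}$. Let
\[
z_0:=x,\qquad z_1:=1-x,\qquad \rho:=x(1-x),\qquad \rho^{(p,q)}:=(1-x)^px^q .
\]
For a pair $\theta=(\theta_0,\theta_1)$ let $z^\theta:=z_0^{\theta_0}z_1^{\theta_1}$. Pairs are added and compared componentwise, and a number $t$ is identified with $(t,t)$. Fix $\chi_0,\chi_1\in C^\infty[0,1]$ with $\chi_0+\chi_1=1$ and $\chi_i=1$ near $i$. The space of polynomials is denoted by $\mcP$, and $\lesssim$ denotes an inequality up to a constant factor.

\medskip\noindent\textbf{Jacobi polynomials}. For $p,q>-1$ let
\begin{equation}\label{rod}
G_n^{(p,q)}:=\frac{(-1)^n}{n!\,\rho^{(p,q)}}\,D^n\rho^{(p+n,q+n)} .
\end{equation}
These polynomials are orthogonal for the weight $\rho^{(p,q)}$, and $G_n^{(p,q)}(1-x)=(-1)^nG_n^{(q,p)}(x)$. Their norms $h_n$ are symmetric in $p,q$ and satisfy $2nh_n^2\to1$. Put $\widetilde G_n^{(p,q)}:=G_n^{(p,q)}/h_n$.

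\medskip\noindent\textbf{Function space $H^s_{(p,q)}(\mrI)$}. For $s\in\mathbb R$ this is the space of series $v=\sum_nv_n\widetilde G_n^{(p,q)}$ with
\[
\|v\|^2:=\sum_{n=0}^\infty(1+n^2)^s|v_n|^2<\infty .
\]
These spaces form an interpolation scale with compact embeddings, and $\mcP$ is dense in each. The spaces of orders $s$ and $-s$ are dual under the weighted $L^2$ pairing $\langle\cdot,\cdot\rangle_{\rho^{(p,q)}}$. Truncation of the series after $n=N$ is denoted by $\pi_N$. From \cite[Theorem 4.1 and Lemma 4.5]{Erv} we use:
\begin{itemize}
\item[(H1)] For $s\in\mathbb N_0$, $H^s_{(p,q)}(\mrI)$ is the space defined by the norm $\big(\sum_{j\le s}\int_\mrI\rho^{(p+j,q+j)}|D^jv|^2dx\big)^{1/2}$.
\item[(H2)] $D$ is bounded from $H^s_{(p,q)}(\mrI)$ to $H^{s-1}_{(p+1,q+1)}(\mrI)$.
\end{itemize}
By (H1) and interpolation, functions in $C^\infty[0,1]$ belong to, and are multipliers of, $H^s_{(p,q)}(\mrI)$ for $s\ge0$. As in \cite{Erv},
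\[
W_w^{k,\infty}(\mrI):=\{g:\ \rho^{j/2}D^jg\in L^\infty(\mrI),\ 0\le j\le k\}.
\]

\noindent\underline{Definition}: \textbf{Condition A}. The number $\beta\in[\alpha-1,1]$ is given by
\[
r=\frac{\sin(\pi\beta)}{\sin(\pi(\alpha-\beta))+\sin(\pi\beta)} .
\]
This is assumed throughout. Put $\beta_0:=\beta$, $\beta_1:=\alpha-\beta$, $\bb:=(\beta_0,\beta_1)$, and
\[
\omega:=\rho^{(\beta_1,\beta_0)},\quad\omega^*:=\rho^{(\beta_0,\beta_1)},\quad X^s:=H^s_{(\beta_1,\beta_0)}(\mrI),\quad Y^s:=H^s_{(\beta_0,\beta_1)}(\mrI).
\]
Replacing $r$ by $1-r$ interchanges $\beta_0$ and $\beta_1$. By \cite{EHR} (see \cite[proof of Theorem 5.1]{Erv}),
\begin{equation}\label{eig}
\mcL_r^\alpha\big(\omega\widetilde G_n^{(\beta_1,\beta_0)}\big)=\gamma\,\frac{\Gamma(n+1+\alpha)}{\Gamma(n+1)}\,\widetilde G_n^{(\beta_0,\beta_1)},\qquad\gamma:=\frac{-\sin(\pi\alpha)}{\sin(\pi\beta_0)+\sin(\pi\beta_1)}>0 .
\end{equation}
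Hence $\Lambda\phi:=\mcL_r^\alpha(\omega\phi)$ extends from $\mcP$ to an isomorphism $\Lambda:X^{s+\alpha}\to Y^s$ for every $s\in\mathbb R$.

Finally, define the pairs $\tau(s)$ and $\nu(s)$ by
\begin{equation}\label{taunu}
\tau_i(s):=\frac{s-\beta_{1-i}-1}{2},\qquad\nu_i(s):=\frac{s+\beta_{1-i}-1}{2}=\tau_i(s)+\beta_{1-i} .
\end{equation}
They are the critical powers of $z_i$ for $Y^s$ and $X^{s+\alpha}$, respectively.

\section{Weighted Sobolev spaces defined using a logarithmic variable}\label{secK}
Let $y=\log(x/(1-x))$, so that $d/dy=\rho D$. For $t\ge0$ and a pair $\theta$, define
\[
K^t_\theta:=\{v:\ z^{-\theta}v\in H^t(\mathbb R)\mbox{ as a function of }y\}.
\]
These are spaces of Kondrat'ev type. For $t\in\mathbb N_0$ the square of the norm is equivalent to
\begin{equation}\label{Knorm}
\sum_{j\le t}\int_\mrI z^{2j-2\theta-1}|D^jv|^2\,dx .
\end{equation}
The space $C_c^\infty(\mrI)$ is dense in $K^t_\theta$, and standard properties of $H^t(\mathbb R)$ give the following.
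\begin{itemize}
\item[(K1)] $K^t_\theta$ decreases as $t$ or $\theta$ increases, $z^{\theta'}K^t_\theta=K^t_{\theta+\theta'}$, and $\rho DK^{t+1}_\theta\subset K^t_\theta$. Functions in $C^\infty[0,1]$ are multipliers of $K^t_\theta$.
\item[(K2)] $K^s_\theta\cdot K^t_{\theta'}\subset K^s_{\theta+\theta'}$ if $t\ge s$ and $t>1/2$.
\item[(K3)] $h\,z_i^\mu\log^kz_i\in K^t_\theta$ for all $t$, if $\mu>\theta_i$ and $h\in C^\infty[0,1]$ vanishes near the other endpoint.
\item[(K4)] Under complex interpolation both $t$ and $\theta$ are interpolated linearly.
\end{itemize}
For (K4), a translation invariant partition of unity in $y$ exhibits $K^t_\theta$ as a retract of $\ell^2(\mathbb Z;H^t(\mathbb R))$ with weights $e^{\theta_0|j|}$ for $j<0$ and $e^{\theta_1j}$ for $j\ge0$; see \cite[Sections 5.6 and 6.4]{BL}. Inclusions such as $TE\subset E'$ between Banach spaces will be turned into norm estimates by the closed graph theorem.

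\begin{lemma}\label{lmaint}
If $m\in\mathbb N_0$, $t\ge0$ and $D^mv\in K^t_{\theta-m}$, then $v\in\mcP+K^{t+m}_{\theta-\eps}$ for every $\eps>0$.
\end{lemma}
\Proof Decrease $\theta$ slightly so that neither component is an integer. By induction it suffices to show that, for such $\theta$, $Dv\in K^t_{\theta-1}$ implies $v\in\mcP+K^{t+1}_\theta$. If $\theta_i>0$ then $Dv$ is integrable near $i$, and we put $v_i:=v(i)$. If $\theta_i<0$ put $v_i:=v(1/2)$. Hardy's inequality gives
\begin{equation}\label{hardy}
\int_{z_i<1/2}z_i^{-2\theta_i-1}|v-v_i|^2dx\le\theta_i^{-2}\int_{z_i<1/2}z_i^{1-2\theta_i}|Dv|^2dx .
\end{equation}
Choose $P\in\mcP$ such that $P-v_i$ vanishes at $i$ to an order greater than $\theta_i$, $i=0,1$. Then $w:=z^{-\theta}(v-P)\in L^2(\mathbb R)$, and $dw/dy+(\theta_0z_1-\theta_1z_0)w\in H^t(\mathbb R)$. Repeated use of this relation gives $w\in H^{t+1}(\mathbb R)$. \qed

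\begin{lemma}\label{lmaemb}
Let $p,q>0$, $t\ge0$ and $\theta=\frac12(t-q-1,\,t-p-1)$. Then, for every $\eps>0$,
\[
K^t_\theta\subset H^t_{(p,q)}(\mrI)\subset\mcP+K^t_{\theta-\eps} .
\]
If $t\le1$, then $K^t_\theta=H^t_{(p,q)}(\mrI)$.
\end{lemma}
\Proof For integer $t$ the first inclusion follows by comparing \eqref{Knorm} with (H1). It is an equality for $t=0$, and also for $t=1$ by \eqref{hardy}, since then $\theta<0$. Interpolation gives the first inclusion for all $t$, and equality for $t\le1$. Now let $v\in H^t_{(p,q)}(\mrI)$ and $m=\lfloor t\rfloor$. By (H2), $D^mv\in H^{t-m}_{(p+m,q+m)}(\mrI)=K^{t-m}_{\theta-m}$, and Lemma \ref{lmaint} applies. \qed

In particular, for $s\ge0$, $\eps>0$ and $0<\delta<\alpha-1$,
\begin{equation}\label{emb}
K^s_{\tau(s)}\subset Y^s\subset\mcP+K^s_{\tau(s)-\eps},\qquad X^{s+\alpha-\delta}\subset\mcP+K^{s+\alpha-\delta}_{\nu(s)-\delta} .
\end{equation}
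Introduce the first order operator
\[
M\phi:=\frac\rho\omega D(\omega\phi)=\rho D\phi+(\beta-\alpha x)\phi .
\]

\begin{lemma}\label{lmamult}
(i) Let $s>1-\bmin$. For all sufficiently small $\delta>0$,
\[
\|g\phi\|_{Y^s}+\|gM\phi\|_{Y^s}\lesssim\|g\|_{Y^s}\|\phi\|_{X^{s+\alpha-\delta}} .
\]
(ii) Let $s>3-\bmin$. Then $Y^s\subset C[0,1]$. For all sufficiently small $\delta>0$ and $\phi\in X^{s+\alpha-\delta}$, the functions $\phi$ and $D\phi$ are bounded, and
\[
\|gD\phi\|_{Y^s}\lesssim\|g\|_{Y^s}\|\phi\|_{X^{s+\alpha-\delta}}\quad\mbox{for }g\in Y^s_0:=\{g\in Y^s:g(0)=g(1)=0\}.
\]
\end{lemma}
\Proof By the closed graph and uniform boundedness theorems it is enough to show that the products lie in $Y^s$.

(i) The hypothesis says that $\nu(s)>0$. It also gives $s+\alpha-1>\alpha-\bmin>1/2$. Take $\delta$ so small that $t:=s+\alpha-1-\delta>\max\{s,1/2\}$ and that $\theta:=\nu(s)-\delta$ satisfies $\theta>0$ and $\theta>\tau(s)$. By \eqref{emb}, $\phi$ and $M\phi$ lie in $\mcP+K^t_\theta$. Polynomials are multipliers of $Y^s$. For $\eps<\theta$, \eqref{emb} and (K2) give
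\[
Y^s\cdot K^t_\theta\subset K^t_\theta+K^s_{\tau(s)-\eps+\theta}\subset K^s_{\tau(s)}\subset Y^s .
\]
(ii) Now $\nu(s)>1$ and $\tau(s)>0$, and we take $\theta>1$. Functions in $K^{t'}_{\theta'}$ with $t'>1/2$ and $\theta'>0$ are continuous on $[0,1]$ and vanish at the endpoints. Thus, for small $\eps$, \eqref{emb} gives $Y^s\subset C[0,1]$ and $Y^s_0\subset\rho\mcP+K^s_{\tau(s)-\eps}$. Also $\phi$ and $D\phi$ lie in $\mcP+K^t_{\theta-1}$ and are therefore bounded. For $\eps<\theta-1$ we conclude as before that $Y^s_0\cdot K^t_{\theta-1}\subset K^t_\theta+K^s_{\tau(s)}\subset Y^s$. \qed

\section{The fractional diffusion equation with a singular right hand side}\label{secsing}
Let $\operatorname{Re}\mu>-(q+1)/2$. Using \eqref{rod} and integrating by parts $n$ times, the $n$th coefficient of $x^\mu$ in $H^0_{(p,q)}(\mrI)$ is
\begin{equation}\label{coef}
\frac{(-1)^n\,\Gamma(n+p+1)}{n!\,h_n}\ \frac{\Gamma(q+\mu+1)}{\Gamma(-\mu)}\ \frac{\Gamma(n-\mu)}{\Gamma(n+p+q+\mu+2)} .
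\end{equation}

\begin{lemma}\label{lmapow}
Let $t>0$ and $\mu=\tau_i(t)\notin\mathbb N_0$. Then the $n$th coefficient of $z_i^\mu$ in $Y^0$ is
\begin{equation}\label{coefasy}
(-1)^{(1-i)n}\,(C+o(1))\,n^{-t-1/2},\qquad C\ne0 .
\end{equation}
For $s\ge0$, the functions $z_i^\mu$ with $i\in\{0,1\}$, $\tau_i(0)<\mu\le\tau_i(s)$, $\mu\notin\mathbb N_0$, are linearly independent modulo $Y^s$.
\end{lemma}
\Proof Formula \eqref{coefasy} follows from \eqref{coef}, Stirling's formula, and reflection. A nontrivial combination of the stated functions therefore has coefficients $((-1)^nC_0+C_1+o(1))n^{-t-1/2}$, with $t\le s$ and $(C_0,C_1)\ne(0,0)$. Along the even or the odd integers their moduli are bounded below by a positive multiple of $n^{-s-1/2}$ for large $n$. Hence the combination is not in $Y^s$. \qed

\begin{theorem}\label{thminv}
Let $i\in\{0,1\}$, $\mu_0>\tau_i(0)$, $k\in\mathbb N_0$ and $\lambda:=\mu_0+\beta_{1-i}$. Put $k':=k+1$ if $\lambda\in\mathbb Z$, and $k':=k$ otherwise. Then, for every $t\ge0$,
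\[
\Lambda^{-1}\big(z_i^{\mu_0}\log^kz_i\big)\in X^t+\operatorname{span}\{z_i^{\lambda+l}\log^mz_i:\ l\in\mathbb N_0,\ 0\le m\le k'\}.
\]
\end{theorem}
\Proof By reflection we may take $i=0$.

\underline{Step 1}: Let $\hat n:=n+(\alpha+1)/2$, and
\[
R_n(\zeta):=\frac{\Gamma(\hat n+\frac12-\zeta)}{\Gamma(\hat n+\frac12+\zeta)},\qquad w_n:=\frac{(-1)^n\,\Gamma(n+\beta_1+1)}{n!\,h_n} .
\]
In Stirling's series for $\log\Gamma(\hat n+h)$ the coefficient of $\hat n^{1-j}$, $j\ge2$, is a constant multiple of the Bernoulli polynomial $B_j(h)$ \cite[(5.11.8)]{NIST}. Since $B_j(1-h)=(-1)^jB_j(h)$, the odd powers of $1/\hat n$ cancel in $\log R_n(\zeta)$. This gives the classical expansion
\begin{equation}\label{even}
R_n(\zeta)=\hat n^{-2\zeta}\Big(1+\sum_{l=1}^{L-1}d_l(\zeta)\,\hat n^{-2l}+O(n^{-2L})\Big),
\end{equation}
with polynomials $d_l$, uniformly for $\zeta$ in bounded subsets of $\mathbb C$.

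Let $\operatorname{Re}\mu>\tau_0(0)$ and $\zeta:=\mu+\beta_1+\alpha/2+1$. By \eqref{coef} and \eqref{eig}, the $n$th coefficients in $X^0$ of $\Lambda^{-1}x^\mu$ and of $x^{\mu+\beta_1+l}$ are, respectively,
\[
w_n\frac{\Gamma(\mu+\beta_1+1)}{\gamma\,\Gamma(-\mu)}R_n\Big(\frac\alpha2\Big)R_n\Big(\frac{\beta_1-\beta_0}2\Big)R_n\Big(\mu+\frac\alpha2+1\Big)
\quad\mbox{and}\quad
w_n\frac{\Gamma(\mu+\alpha+l+1)}{\Gamma(-\mu-\beta_1-l)}R_n(\zeta+l).
\]
The three arguments in the first expression add up to $\zeta$. Matching powers of $\hat n$ successively in \eqref{even}, the product of the three factors $R_n$ equals
\[
\sum_{l<L}p_l(\mu)R_n(\zeta+l)+O\big(n^{-2\operatorname{Re}\zeta-2L}\big),
\]
with polynomials $p_l$. Define $E_L(\mu)$ by
\begin{equation}\label{expand}
\Lambda^{-1}x^\mu=\sum_{l<L}a_l(\mu)\,x^{\mu+\beta_1+l}+E_L(\mu),\qquad
a_l(\mu):=p_l(\mu)\frac{\Gamma(\mu+\beta_1+1)\,\Gamma(-\mu-\beta_1-l)}{\gamma\,\Gamma(-\mu)\,\Gamma(\mu+\alpha+l+1)} .
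\end{equation}

\underline{Step 2}: Take a closed disc about $\mu_0$ in the half plane $\operatorname{Re}\mu>\tau_0(0)$, so small that $\mu+\beta_1\notin\mathbb Z$ in it except possibly at $\mu_0$. In this disc each $a_l$ is holomorphic if $\lambda\notin\mathbb Z$, and has at most a simple pole at $\mu_0$ if $\lambda\in\mathbb Z$. On the boundary circle $E_L$ is continuous with values in (the complexification of) $X^0$, and its coefficients are uniformly $O(|w_n|n^{-2\operatorname{Re}\zeta-2L})$. As $w_n$ grows polynomially, $E_L$ is bounded in $X^t$ on the circle for $L$ large.

Multiply \eqref{expand} by $k!\,(\mu-\mu_0)^{-k-1}/(2\pi\sqrt{-1})$ and integrate over the circle. The left hand side gives $\Lambda^{-1}(x^{\mu_0}\log^kx)$. The remainder gives an element of $X^t$. The $l$th term gives $x^{\lambda+l}$ times a polynomial in $\log x$ of degree at most $k'$. \qed

\section{Solvability of the fractional diffusion, advection, reaction equation}\label{secsolv}
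From now on $b$ and $c$ are real valued, and
\begin{equation}\label{standing}
b\in L^\infty(\mrI),\qquad\rho c\in L^\infty(\mrI).
\end{equation}
As in \cite{ZEW}, the lower order terms are treated as a compact perturbation. Let
\[
T\phi:=bD(\omega\phi)+c\,\omega\phi=\frac\omega\rho\big(b\,M\phi+\rho c\,\phi\big),\qquad A:=\Lambda+T .
\]
By Lemma \ref{lmaemb}, $X^1=K^1_{-\bb/2}$ and $Y^0=K^0_{\tau(0)}$. Since $\bb/2-1$ exceeds both $\tau(0)$ and $-1$,
\begin{equation}\label{Tbase}
T:X^1\to K^0_{\bb/2-1}\subset Y^0\cap L^1(\mrI)\quad\mbox{is bounded}.
\end{equation}
Next, $L^2(\mrI)=K^0_{-1/2}$ and $H^1_0(\mrI)=K^1_{1/2}$. Hence $H_0^{\alpha/2}(\mrI)=K^{\alpha/2}_{(\alpha-1)/2}$ by interpolation, and
\begin{equation}\label{energy}
\omega X^1+\omega^*Y^1\subset H_0^{\alpha/2}(\mrI)\subset\omega X^0 .
\end{equation}
For $\phi\in X^1$ the function $\omega\phi$ is absolutely continuous, by \eqref{Tbase} with $b=1$, $c=0$, and it satisfies \eqref{bc}. As $C_c^\infty(\mrI)$ is dense in $Y^1$, each $f\in Y^{-1}$ is identified with the distribution $v\mapsto\langle f,v/\omega^*\rangle_{\omega^*}$. The identity $\mcL_r^\alpha(\omega\phi)=\Lambda\phi$ then extends by continuity to $\phi\in X^1$. Thus, for $f\in Y^0$, a function $u=\omega\phi$ with $\phi\in X^1$ satisfies \eqref{prob} in the sense of distributions if and only if $\phi\in X^\alpha$ and $A\phi=f$.

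For $s\ge0$ define the space of solutions
\[
\mcU^s:=\{\phi\in X^\alpha:\ A\phi\in Y^s\}.
\]
The shift property \eqref{shift} of order $s$ is the inclusion $\mcU^s\subset X^{s+\alpha}$.

\medskip\noindent\underline{Definition}: \textbf{Condition U}. The only $\phi\in X^\alpha$ with $A\phi=0$ is $\phi=0$.

\medskip
By \eqref{Tbase}, $T:X^\alpha\to Y^0$ is compact, so $A:X^\alpha\to Y^0$ is Fredholm of index zero. Since $\mcP$ is dense, the range of $A$ has a complement consisting of polynomials. Let $F$ be a bounded projection onto $\ker A$ followed by an isomorphism onto this complement. Then
\begin{equation}\label{Atilde}
\widetilde A:=A+F:X^\alpha\to Y^0\mbox{ is an isomorphism},\qquad\mcU^s=\widetilde A^{-1}Y^s .
\end{equation}
Under Condition U, $F=0$.

For $b\in W_w^{1,\infty}(\mrI)$, let $\Lambda^*$, $T^*$, $A^*$ be the operators obtained on replacing $(r,b,c)$ by $(1-r,-b,c-Db)$. The new coefficients satisfy \eqref{standing}, and the roles of $X^s$ and $Y^s$ are interchanged. By \cite{ER}, the form $\int_\mrI v\,\mcL_r^\alpha u\,dx$ extends from $C_c^\infty(\mrI)$ to a bounded coercive form $a(u,v)$ on $H_0^{\alpha/2}(\mrI)$. We call $u\in H_0^{\alpha/2}(\mrI)$ a variational solution if $a(u,v)+\int_\mrI u\,(cv-D(bv))\,dx=f(v)$ for all $v\in C_c^\infty(\mrI)$. This is the solution considered in \cite{Erv}.

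\begin{theorem}\label{thmlow}
Let $b\in W_w^{1,\infty}(\mrI)$.
\begin{itemize}
\item[(i)] If $c-\frac12Db\ge0$, then Condition U holds.
\item[(ii)] Under Condition U, $A$ extends to an isomorphism $X^{s+\alpha}\to Y^s$ for $-\alpha\le s\le0$.
\item[(iii)] Under Condition U, a variational solution with $f\in Y^{-1}$ equals $\omega A^{-1}f$.
\end{itemize}
\end{theorem}
\Proof (i) Let $A\phi=0$ and $u=\omega\phi$. Then $a(u,v)+\int_\mrI v\,T\phi\,dx=0$ for $v\in C_c^\infty(\mrI)$. By \eqref{Tbase}, \eqref{energy} and $H_0^{\alpha/2}(\mrI)\subset C[0,1]$, we may take $v=u$. Both $u$ and $b$ are absolutely continuous, so $a(u,u)+\int_\mrI(c-\frac12Db)u^2dx=0$. Hence $u=0$.

(ii) The identity $\langle T\phi,\psi\rangle_{\omega^*}=\langle\phi,T^*\psi\rangle_\omega$ holds on $C_c^\infty(\mrI)$, and so on $X^1\times Y^1$. Since $T^*:Y^1\to X^0$ is bounded, $T$ extends to a bounded map $X^0\to Y^{-1}$. By interpolation $T:X^t\to Y^{t-1}$ is bounded for $0\le t\le1$. Thus $T:X^{s+\alpha}\to Y^s$ is compact for $-\alpha\le s\le0$, and $A$ has index zero. If $A\phi=0$, each use of $\phi=-\Lambda^{-1}T\phi$ gains $\alpha-1$ orders of regularity, until $\phi\in X^\alpha$. Hence $\phi=0$.

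(iii) Let $u$ be a variational solution. By \eqref{energy}, the form $B(w,\psi):=a(w,\omega^*\psi)+\langle w/\omega,T^*\psi\rangle_\omega$ is bounded on $H_0^{\alpha/2}(\mrI)\times Y^1$. For $w\in C_c^\infty(\mrI)$, the identities
\[
B(u,\psi)=\langle f,\psi\rangle_{\omega^*},\qquad B(w,\psi)=\langle A(w/\omega),\psi\rangle_{\omega^*}
\]
hold for $\psi\in C_c^\infty(\mrI)$, and so for $\psi\in Y^1$. Fix $\psi\in Y^\alpha$ and let $w\to u$ in $H_0^{\alpha/2}(\mrI)$. This gives $A(u/\omega)=f$ in $Y^{-\alpha}$, and (ii) applies. \qed

\section{Regularity of the solution to the fractional diffusion, advection, reaction equation}\label{secreg}
We first state the hypothesis on the coefficients. In the interior of $\mrI$ it requires only that they be locally in $H^\sigma$.

\medskip\noindent\underline{Definition}: \textbf{Condition B($\sigma$)}. We have $\sigma>1-\bmin$, and there are $P_b,P_c\in\mcP$ such that
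\[
g_b:=\frac\omega\rho\,(b-P_b)\in K^\sigma_{\tau(\sigma)},\qquad g_c:=\frac\omega\rho\,(\rho c-P_c)\in K^\sigma_{\tau(\sigma)} .
\]
This is implied by the hypothesis used in \cite{Erv}.

\begin{lemma}\label{lmaW}
If $k\in\mathbb N$ and $b,\rho c\in W_w^{k,\infty}(\mrI)$, then Condition B($k$) holds, with $P_b(i)=b(i)$. If also $c\in W_w^{k,\infty}(\mrI)$, one may take $P_c=\rho P$ with $P(i)=c(i)$.
\end{lemma}
\Proof For $g\in W_w^{k,\infty}(\mrI)$ we have $|D^kg|\lesssim\rho^{-k/2}$, so $D^kg\in K^0_{-k/2-\eps}$. By Lemma \ref{lmaint}, $g-P\in K^k_{k/2-2\eps}$ for some $P\in\mcP$, and $P(i)=g(i)$ if $\eps$ is small. It remains to note that $k/2+\beta_i-1-\tau_i(k)=(\alpha+\beta_i-1)/2>0$. \qed

Assume Condition B($\sigma$). Let $n_i$ be the smaller of the orders of vanishing of $P_b$ and $P_c$ at $i$, so that
\[
P_b=b_iz_i^{n_i}+O(z_i^{n_i+1}),\qquad P_c=c_iz_i^{n_i}+O(z_i^{n_i+1}),\qquad(b_i,c_i)\ne(0,0).
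\]
If $P_b=P_c=0$ put $n_i=\infty$. Let $\mathrm J:=\{i:\ \beta_i<1,\ n_i<\infty\}$. (The case $\beta_i=1$ arises only for $r=0$ or $r=1$.) For $i\in\mathrm J$ define
\[
e_i(m):=(-1)^i(m+\beta_i)\,b_i+c_i ,
\]
which vanishes for at most one $m$. Put
\begin{align}
\mcN(s)&:=\#\big\{(i,m)\in\mathrm J\times\mathbb N_0:\ e_i(m)\ne0,\ \ \alpha+\beta_i-1+2(n_i+m)\le s\big\},\label{defN}\\
s_+&:=\min_{i\in\mathrm J}\begin{cases}\alpha+\beta_i-1+2n_i,&e_i(0)\ne0,\\ \alpha+\beta_i+1+2n_i,&e_i(0)=0,\end{cases}\label{defsp}
\end{align}
with $s_+=\infty$ if $\mathrm J$ is empty. Thus $s_+>0$, and $\mcN(s)=0$ if and only if $s<s_+$. For $b,c\in C^\infty[0,1]$, Condition B($\sigma$) holds for arbitrarily large $\sigma$, with $P_b$ and $P_c$ Hermite interpolants, and these quantities are computed from the Taylor series of $b$ and $\rho c$.

The powers of the logarithm are bounded by
\[
\kappa(j):=\#\{m\in\{1,\dots,j\}:\ m\alpha\in\mathbb N\},
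\]
which is zero if $\alpha$ is irrational. Let $\mcS$ be the span of the functions
\begin{equation}\label{defS}
\chi_i\,z_i^{j(\alpha-1+n_i)+l}\log^kz_i,\qquad i\in\mathrm J,\quad j\ge1,\quad l\ge0,\quad0\le k\le\kappa(j),
\end{equation}
where $j,l,k$ are integers. Omitting $\chi_i$ changes these functions by elements of $C^\infty[0,1]$. By (K3), $\mcS\subset K^t_0$ for all $t$.

Split $T=T_0+T_1$, where
\[
T_0\phi:=\frac\omega\rho\,(P_bM\phi+P_c\phi),\qquad T_1\phi:=g_bM\phi+g_c\phi .
\]

\begin{lemma}\label{lmaT}
There is $\delta\in(0,\alpha-1)$ such that, for $0\le t\le\sigma$,
\begin{align}
TX^{t+\alpha-\delta}&\subset Y^t+T_0\mcP,\qquad T_1(\mcP+\mcS)\subset Y^\sigma,\label{Tmap}\\
\Lambda^{-1}T_0(\mcP+\mcS)&\subset X^{t+\alpha}+\mcS .\label{Smap}
\end{align}
\end{lemma}
\Proof For small $\delta$, $T_1:X^{t+\alpha-\delta}\to Y^t$ is bounded for $t=\sigma$ by Lemma \ref{lmamult}(i), and for $t=0$ by \eqref{Tbase}. By interpolation it is bounded for $0\le t\le\sigma$. Also $T_1\mcS\subset K^\sigma_{\tau(\sigma)}\subset Y^\sigma$ by (K2). By (K1) and \eqref{taunu},
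\[
T_0K^{t+\alpha-\delta}_{\nu(t)-\delta}\subset K^{t+\alpha-1-\delta}_{\tau(t)+\alpha-1-\delta}\subset K^t_{\tau(t)}\subset Y^t .
\]
Together with \eqref{emb} this proves \eqref{Tmap}.

For \eqref{Smap} we may assume $T_0\ne0$. Let $v$ be one of the functions \eqref{defS}, or let $v=\chi_iP$ with $P\in\mcP$, in which case we set $j=l=k=0$. Then $T_0v$ is a sum of terms
\[
h\,z_i^{\mu}\log^mz_i,\qquad\mu=j(\alpha-1+n_i)+l+\beta_i-1+n_i,\quad m\le k,
\]
where $h\in C^\infty[0,1]$ vanishes near the other endpoint. If $\beta_i=1$, then $j=0$ and these terms are smooth. Otherwise expand $h$ at $i$. By (K3) and \eqref{emb}, each term equals, modulo $Y^t$, a finite combination of the functions $z_i^{\mu+l'}\log^mz_i$, $l'\in\mathbb N_0$. Here $\mu\ge\beta_i-1>\tau_i(0)$, and
\[
\mu+l'+\beta_{1-i}=(j+1)(\alpha-1+n_i)+l+l' .
\]
This number is an integer exactly when $\kappa(j+1)=\kappa(j)+1$. Theorem \ref{thminv} now gives \eqref{Smap}. \qed

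\begin{lemma}\label{lmacodim}
Let $0\le s\le\sigma$. Then $V^s:=\{\phi\in X^{s+\alpha}:T\phi\in Y^s\}$ is a closed subspace of $X^{s+\alpha}$ of codimension $\mcN(s)$, and $T:V^s\to Y^s$ is compact.
\end{lemma}
\Proof For $i\in\mathrm J$ let $L_i$ be the number of $l\in\mathbb N_0$ with $\beta_i-1+l\le\tau_i(s)$, that is, with $\alpha+\beta_i-1+2l\le s$. Put
\[
E^s:=\operatorname{span}\{z_i^{\beta_i-1+l}:\ i\in\mathrm J,\ 0\le l<L_i\}.
\]
By Lemma \ref{lmapow} these powers are linearly independent modulo $Y^s$. Taylor expansion, as in the preceding proof, gives $T_0\mcP\subset Y^s\oplus E^s$. Hence, by \eqref{Tmap},
\begin{equation}\label{TE}
T:X^{s+\alpha-\delta}\to Y^s\oplus E^s\quad\mbox{is bounded}.
\end{equation}
It follows that $V^s$ is closed and that $T:V^s\to Y^s$ is compact. By \eqref{Tmap}, $TX^{s+\alpha}+Y^s=T_0\mcP+Y^s$. Therefore the codimension of $V^s$ equals that of $\{P\in\mcP:T_0P\in Y^s\}$ in $\mcP$.

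Write $T_0P=(\omega/\rho)Q$, where $Q=P_bMP+P_cP\in\mcP$. Near $i$, $\omega/\rho$ is $z_i^{\beta_i-1}$ times a smooth positive function. Thus $T_0P\in Y^s$ if and only if $Q=O(z_i^{L_i})$ at each $i\in\mathrm J$. A direct calculation gives
\[
Mz_i^m=(-1)^i\big((m+\beta_i)z_i^m-(m+\alpha)z_i^{m+1}\big).
\]
Hence $P=z_i^m$ produces $Q=e_i(m)z_i^{n_i+m}+O(z_i^{n_i+m+1})$. The condition at $i$ is therefore a triangular linear system for the Taylor coefficients of $P$ at $i$ of orders $m<L_i-n_i$, with diagonal entries $e_i(m)$. At most one of these entries is zero, so the rank equals the number of nonzero ones. By Hermite interpolation the conditions at the two endpoints are independent. The sum of the ranks is \eqref{defN}. \qed

We can now prove the main result.

\begin{theorem}\label{thmmain}
Let $b$ and $c$ satisfy \eqref{standing} and Condition B($\sigma$), and let $0\le s\le\sigma$.
\begin{itemize}
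\item[(i)] If $f\in H^s_{(\beta,\alpha-\beta)}(\mrI)$, then every solution $u\in\omega X^1$ of \eqref{prob},\eqref{bc} has the form
\begin{equation}\label{decomp}
u=(1-x)^{\alpha-\beta}x^\beta\Big(\phi_{\mathrm{reg}}+\sum a_{ijlk}\,z_i^{j(\alpha-1+n_i)+l}\log^kz_i\Big),\qquad\phi_{\mathrm{reg}}\in H^{s+\alpha}_{(\alpha-\beta,\beta)}(\mrI).
\end{equation}
The sum is over the finitely many indices in \eqref{defS} with $j(\alpha-1+n_i)+l\le\nu_i(s)$.
\item[(ii)] The number of independent singular parts is $\dim\big(\mcU^s/(\mcU^s\cap X^{s+\alpha})\big)=\mcN(s)$. In particular, the shift property \eqref{shift} holds if and only if $s<s_+$.
\item[(iii)] Under Condition U, there is a unique solution for each $f\in Y^s$, and \eqref{decomp} may be chosen with
\[
\|\phi_{\mathrm{reg}}\|_{X^{s+\alpha}}+\sum|a_{ijlk}|\lesssim\|f\|_{Y^s} .
\]
The $f$ for which $u/\omega\in X^{s+\alpha}$ form a closed subspace of $Y^s$ of codimension $\mcN(s)$. If $s<s_+$, then $A:X^{s+\alpha}\to Y^s$ is an isomorphism.
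\end{itemize}
\end{theorem}
\Proof
\underline{Step 1}: Let $\phi\in\mcU^s$ and $f=A\phi$. Suppose that $\phi\in X^{t+\alpha-\delta}+\mcS$ for some $t\in[0,s]$. By Lemma \ref{lmaT},
\[
\phi=\Lambda^{-1}f-\Lambda^{-1}T\phi\in X^{t+\alpha}+\Lambda^{-1}T_0(\mcP+\mcS)\subset X^{t+\alpha}+\mcS .
\]
Starting from $\phi\in X^\alpha$, finitely many such steps give $\phi\in X^{s+\alpha}+\mcS$. The functions \eqref{defS} with exponent greater than $\nu_i(s)$ lie in $K^{s+\alpha}_{\nu(s)}\subset X^{s+\alpha}$. This proves (i).

\underline{Step 2}: Clearly $\mcU^s\cap X^{s+\alpha}=V^s$. By Lemma \ref{lmacodim}, $\Lambda:V^s\to Y^s$ is Fredholm of index $-\mcN(s)$, and $T+F:V^s\to Y^s$ is compact. Hence $\widetilde A:V^s\to Y^s$ has index $-\mcN(s)$. It is injective by \eqref{Atilde}, so $\widetilde AV^s$ is closed and has codimension $\mcN(s)$ in $Y^s=\widetilde A\,\mcU^s$. This proves (ii).

\underline{Step 3}: Under Condition U we have $\widetilde A=A$. The estimate in (iii) is the closed graph theorem for $A^{-1}$, which by (i) maps $Y^s$ into the sum of $X^{s+\alpha}$ and a fixed finite dimensional space. The remaining statements follow from Step 2, since $V^s=X^{s+\alpha}$ when $\mcN(s)=0$. \qed

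As $n_i\ge0$, and $n_i\ge1$ when $b=0$ and $c\in W_w^{k,\infty}(\mrI)$, Theorems \ref{thmlow} and \ref{thmmain} contain \cite[Theorems 7.1 and 7.2]{Erv}. They also show that the $\eps$ in those theorems cannot be removed.

\begin{corollary}
Let $k\in\mathbb N$, $b,c\in W_w^{k,\infty}(\mrI)$ and $\beta_i=\bmin$. If $b(i)\ne0$, then $s_+=\alpha+\bmin-1$. If $b=0$ and $c(i)\ne0$, then $s_+=\alpha+\bmin+1$. In either case, if $k\ge s_+$ and Condition U holds, there is a polynomial $f$ for which $u/\omega\notin X^{s_++\alpha}$.
\end{corollary}
\Proof Note that $\bmin\le\alpha/2<1$. With the polynomials of Lemma \ref{lmaW}, and $P_b=0$ if $b=0$, we have $n_i=0$ and $e_i(0)=(-1)^i\beta_ib(i)$ in the first case. In the second, $n_{1-i}\ge n_i=1$ and $e_i(0)=c(i)$. The last statement follows from Theorem \ref{thmmain}(iii), as a proper closed subspace of $Y^{s_+}$ cannot contain $\mcP$. \qed

Duality gives the exact lower bound for $s$.

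\begin{theorem}\label{thmrange}
Let $b,c\in C^\infty[0,1]$ and assume Condition U. Let $s_+^*$ be the number \eqref{defsp} for the data $(1-r,-b,c-Db)$. For $s\in\mathbb R$, the estimate
\begin{equation}\label{apriori}
\|A^{-1}f\|_{X^{s+\alpha}}\lesssim\|f\|_{Y^s},\qquad f\in\mcP,
\end{equation}
holds if and only if $-\alpha-s_+^*<s<s_+$. For these $s$, $A$ defines an isomorphism $X^{s+\alpha}\to Y^s$.
\end{theorem}
\Proof For $s\ge0$ this follows from Theorem \ref{thmmain} and the density of $\mcP$, and for $-\alpha\le s\le0$ from Theorem \ref{thmlow}. Let $s<-\alpha$ and $t:=-s-\alpha$. By \eqref{eig} and the proof of Theorem \ref{thmlow}(ii), $A^*:Y^\alpha\to X^0$ is the transpose of $A:X^0\to Y^{-\alpha}$. It is therefore an isomorphism.

If $t<s_+^*$, then $A^*:Y^{t+\alpha}\to X^t$ is an isomorphism by Theorem \ref{thmmain}. Its transpose is an isomorphism $X^{s+\alpha}\to Y^s$ which extends $A$. Conversely, assume \eqref{apriori}, and let $\psi\in Y^\alpha$ satisfy $A^*\psi\in X^t$. For $f\in\mcP$,
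\[
|\langle f,\psi\rangle_{\omega^*}|=|\langle A^{-1}f,A^*\psi\rangle_\omega|\lesssim\|f\|_{Y^s}\|A^*\psi\|_{X^t} .
\]
Hence $\psi\in Y^{-s}=Y^{t+\alpha}$. So $A^*$ has the shift property of order $t$, and $t<s_+^*$. \qed

\noindent\textbf{Remark}: If $b(0)b(1)\ne0$, the interval in Theorem \ref{thmrange} is $(1-2\alpha-\bmin,\ \alpha+\bmin-1)$. If $b=0$ and $c(0)c(1)\ne0$, it is $(-1-2\alpha-\bmin,\ \alpha+\bmin+1)$. If $b(0)=b(1)=0$, then $s_+\ge\alpha+\bmin+1$, so the loss of two orders in \eqref{ervrange} is caused only by the endpoint values of $b$. The leading singularities of the advection and reaction terms may also cancel. For $b=x(1-x)$ and $c=\alpha x-\beta$ we have $n_i=1$ and $e_i(0)=0$, whence $s_+=\alpha+\bmin+3$.

\section{Regularity of the solution for bounded measurable coefficients}\label{secrough}
In this section only \eqref{standing} is assumed. We ask what the shift property requires of $b$ and $c$.

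\begin{theorem}\label{thmrough}
Let $s>0$.
\begin{itemize}
\item[(i)] Suppose that either the shift property of order $s$ holds, or $TX^{s+\alpha}\subset Y^s$. Then $\mcU^t=X^{t+\alpha}$ for $0\le t<s$. Consequently,
\begin{equation}\label{crit}
\sup\{t\ge0:\ \mcU^t\subset X^{t+\alpha}\}=\sup\{t\ge0:\ TX^{t+\alpha}\subset Y^t\}.
\end{equation}
\item[(ii)] If $s>1-\bmin$, any two of the following imply the third: the shift property of order $s$; $\ b\,\omega/\rho\in Y^s$; $\ c\,\omega\in Y^s$.
\item[(iii)] If $s>3-\bmin$, the shift property of order $s$ holds if and only if
\[
bD\omega+c\,\omega\in Y^s\qquad\mbox{and}\qquad b\,\omega\in Y^s .
\]
\end{itemize}
\end{theorem}
\Proof
\underline{Step 1}: Let $S$ be an operator which is compact on $Y^0$ and bounded on $Y^s$. Denote by $\|\cdot\|_t$ the operator norm on $Y^t$. For $0\le t<s$, interpolation gives
\[
\|S-S\pi_N\|_t\le\|S-S\pi_N\|_0^{1-t/s}\,\|S\|_s^{t/s}\to0 ,
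\]
so $S$ is compact on $Y^t$. Each of the operators $\widetilde A\Lambda^{-1}$ and $\Lambda\widetilde A^{-1}$ is injective on $Y^0$ and differs there from the identity by a compact operator. Under the hypothesis of (i) one of them is bounded on $Y^s$. By the Fredholm alternative it is invertible on $Y^t$. Hence $\widetilde A^{-1}Y^t=X^{t+\alpha}$, which proves (i).

\underline{Step 2}: Put $g_0:=bD\omega+c\,\omega$, $g_1:=b\,\omega$, $g_2:=b\,\omega/\rho$ and $g_3:=c\,\omega$, so that
\[
T\phi=g_0\phi+g_1D\phi=g_2M\phi+g_3\phi .
\]
Take $\delta\in(0,s)$ as in Lemma \ref{lmamult}. Suppose that $g_2,g_3\in Y^s$ in case (ii), or that $g_0,g_1\in Y^s$ in case (iii). In the latter case $g_1\in Y^s_0$, because $|g_1|\lesssim\omega$. By Lemma \ref{lmamult}, $TX^{s+\alpha-\delta}\subset Y^s$. If $\phi\in\mcU^s$, then $\phi\in X^{s+\alpha-\delta}$ by (i), and so $\Lambda\phi=A\phi-T\phi\in Y^s$. Thus the shift property holds.

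\underline{Step 3}: Now assume the shift property of order $s$. Then $T\mcU^s\subset Y^s$. By Step 1, $\mcU^s=\widetilde A^{-1}Y^s$ is dense in $X^{s+\alpha-\delta}$. Choose $\phi_1,\phi_2\in\mcU^s$ close in that space to the functions $1$ and $x$, respectively.

We use the following observation. Let $Z$ be $Y^s$ or $Y^s_0$, and let multiplication by $h-1$ have norm less than one on $Z$. Then $hZ=Z$, and $h\ne0$ almost everywhere because $\rho\in Z$. Hence, for measurable $g$, $hg\in Z$ implies $g\in Z$. By Lemma \ref{lmamult}, each function $h$ below has this property if $\phi_1$ and $\phi_2$ are close enough to $1$ and $x$.

For (ii), suppose first that $g_2\in Y^s$. Then $g_3\phi_1=T\phi_1-g_2M\phi_1\in Y^s$, and $h=\phi_1$ gives $g_3\in Y^s$. Suppose instead that $g_3\in Y^s$. Then $g_2M\phi_1,\,g_2M\phi_2\in Y^s$. With $\ell:=\beta-\alpha x$ we have $M1=\ell$, $Mx=x\ell+\rho$, and $\ell^2+\rho>0$ on $[0,1]$. The choice
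\[
h=\frac{(\ell-x)M\phi_1+M\phi_2}{\ell^2+\rho}
\]
gives $g_2\in Y^s$.

For (iii), take $Z=Y^s_0$ and $h=\phi_1D\phi_2-\phi_2D\phi_1$. Then $hg_1=\phi_1T\phi_2-\phi_2T\phi_1\in Y^s$ and $|hg_1|\lesssim\omega$. Hence $g_1\in Y^s_0$. Finally $g_0\phi_1=T\phi_1-g_1D\phi_1\in Y^s$, and so $g_0\in Y^s$. \qed

\noindent\textbf{Remark}: For coefficients satisfying only \eqref{standing}, part (i) decides the shift property for every $s\ge0$ except the single value \eqref{crit}. Parts (ii), (iii) and Theorem \ref{thmmain} decide that value under their respective hypotheses. We do not decide it in the remaining cases, in all of which it is at most $3-\bmin$.

\section{Exact convergence rate of the Petrov-Galerkin approximation}
The Petrov-Galerkin approximation of Zheng, Ervin and Wang \cite{ZEW} is $u_N=\omega\phi_N$, where $\phi_N$ is a polynomial of degree at most $N$ such that $\langle A\phi_N-f,\psi\rangle_{\omega^*}=0$ for all polynomials $\psi$ of degree at most $N$. Although the shift property fails at $s_+$, the corresponding convergence rate is attained.

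\begin{theorem}
Assume \eqref{standing}, $b\in W_w^{1,\infty}(\mrI)$, Condition U, and Condition B($\sigma$) with $s_+\le\sigma$. Let $f\in Y^{s_+}$ and $\phi=A^{-1}f$. Then $\phi_N$ exists and is unique for large $N$, and there is $C_f\ge0$ such that
\begin{equation}\label{rate}
\lim_{N\to\infty}N^{s_++\alpha-t}\,\|\phi-\phi_N\|_{X^t}=\frac{C_f}{\sqrt{2(s_++\alpha-t)}},\qquad0\le t<s_++\alpha .
\end{equation}
The $f$ with $C_f=0$ form a closed subspace of $Y^{s_+}$ of codimension $\mcN(s_+)\in\{1,2\}$.
\end{theorem}
\Proof
\underline{Step 1}: By Theorem \ref{thmmain}, $\Lambda\phi\in Y^s$ for all $s<s_+$. By \eqref{TE}, $\Lambda\phi=f-T\phi\in Y^{s_+}\oplus E^{s_+}$. Lemma \ref{lmapow} then shows that the second component contains only the powers $z_i^{\tau_i(s_+)}$. By \eqref{coefasy} and \eqref{eig}, $\phi$ is the sum of an element of $X^{s_++\alpha}$ and a series with coefficients
\[
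\big((-1)^nC_0+C_1+o(1)\big)\,n^{-s_+-\alpha-1/2} .
\]
The series is zero if $C_0=C_1=0$, and is not in $X^{s_++\alpha}$ otherwise. The first summand contributes $o(N^{t-s_+-\alpha})$ to $\|\phi-\pi_N\phi\|_{X^t}$. In the sum of squares for the second, the alternating cross term is of lower order. Hence \eqref{rate} holds with $\pi_N\phi$ in place of $\phi_N$, and $C_f^2=C_0^2+C_1^2$. The statement about $C_f=0$ follows from Theorem \ref{thmmain}(iii).

\underline{Step 2}: Let $S:=\Lambda^{-1}T$. By Theorem \ref{thmlow}(ii) and its proof, Lemma \ref{lmacodim} and Theorem \ref{thmmain}(iii), $S$ is compact and $1+S$ is invertible on $X^t$. Thus $\pi_NS\to S$ and $S\pi_N\to S$ in norm, and $1+\pi_NS$ has a uniformly bounded inverse for large $N$. By \eqref{eig}, the discrete problem is $(1+\pi_NS)\phi_N=\pi_N\Lambda^{-1}f$. It therefore has a unique solution, and
\[
(1+\pi_NS)(\phi_N-\pi_N\phi)=\pi_N(S-S\pi_N)(\phi-\pi_N\phi).
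\]
So $\|\phi_N-\pi_N\phi\|_{X^t}=o(1)\,\|\phi-\pi_N\phi\|_{X^t}$, and \eqref{rate} follows from Step 1. \qed

\end{document}
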